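\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\hF}{\widehat F}

\begin{document}

\title{On the homotopy groups of Orr's space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dror Farjoun and Mikhailov proved that the third homotopy group of Orr's
space $K_\omega$ is infinitely generated. We give a short elementary proof:
a single cohomology class with zero cup square yields a Hopf invariant which
maps this group onto $\R$. With one further construction we show that
$\pi_n(K_\omega)$ has uncountable rank for every $n\geq 2$.
\end{abstract}

\maketitle

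\section{Introduction}

Milnor \cite{M} asked whether his $\bar\mu$-invariants of links have a
transfinite version. Orr \cite{O1,O2} proposed one with values in a homotopy
group. Let $F$ be a free group of finite rank at least two, let
$F=\gamma_1\supset\gamma_2\supset\cdots$ be its lower central series, and let
$\hF=\varprojlim F/\gamma_k$. Orr's space $K_\omega$ is the mapping cone of
$$
K(F,1)\longrightarrow K(\hF,1).
$$
A based link in $S^3$ with vanishing $\bar\mu$-invariants, and with one
component for each generator of $F$, determines an element of
$\pi_3(K_\omega)$.

The group $\pi_2(K_\omega)\cong H_2(\hF)$ is uncountable by a theorem of
Bousfield \cite{Bo}. Cochran \cite{C} expected the higher homotopy groups to
be infinitely generated as well; see the introduction of \cite{FM}. In
dimension three this was proved by Dror Farjoun and Mikhailov \cite{FM}, who
showed that the kernel of the Hurewicz homomorphism is already infinitely
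generated. The purpose of this note is to give a simpler proof of their
theorem, in the following form.

\begin{thm}\label{main}
There is a homomorphism $\pi_3(K_\omega)\to\R$ whose restriction to the kernel
of the Hurewicz homomorphism is surjective. In particular, this kernel and
$\pi_3(K_\omega)$ are both infinitely generated.
\end{thm}

The proof rests on two observations. First, it suffices to find one class in
$H^2(K_\omega;\R)$ which has zero cup square and takes every real value on
$\pi_2$. Second, $\hF$ maps onto the group of translations and half-turns of
the plane in such a way that all but one of the free generators die. The area
class of that group has square zero, and a relation of genus three in $\hF$
shows directly that its pullback takes every real value.

The first observation replaces the use in \cite{FM} of Whitehead's exact
sequence, of spectral sequences, and of the rational completion of virtually
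nilpotent spaces. The second replaces the result on $H_2$ of completions,
involving $\varprojlim^1$ of Baer invariants, which is quoted there. Beyond
elementary homology theory we need only the theorems of van Kampen and
Hurewicz and the transfer for a subgroup of index two. Bousfield's theorem is
not assumed.

Several ideas are taken from earlier work. Detecting $H_2(\hF)$ by means of
the $2$-adic integers is due to Bousfield, and Lemma \ref{tori} is a variant
of his result. The use of a dihedral group for the present problem, and the
passage to a quotient small enough to kill the classes of degree four, come
from \cite{FM}. Ivanov and Mikhailov \cite{IM} used commutator relations in
$\hF$ as explicit cycles, which they evaluated in completed lamplighter
groups. The material of Section 2 is classical, and we include the proofs.

In Section 4, which is not needed for Theorem \ref{main}, we confirm Cochran's
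expectation in all dimensions. We know of no earlier proof for $n\geq4$.

\begin{thm}\label{higher}
For every $n\geq2$, the rational vector space $\pi_n(K_\omega)\otimes\Q$ has
dimension at least $2^{\aleph_0}$.
\end{thm}

Our arguments do not decide whether any of these elements are realized by
links.

\section{Preliminaries}

Homology has integer coefficients, and the (co)homology of a group is always
that of the discrete group. We write $BG$ for the bar construction, a
functorial model of $K(G,1)$, and $[x,y]=xyx^{-1}y^{-1}$.

The space $K_\omega$ is a functor of $F$, and a free group of rank two is a
retract of $F$. It is therefore enough to prove both theorems in rank two.
\emph{From now on $F$ is free on $a,b$.}

\subsection{The Hopf invariant}
Let $\eta\colon S^3\to S^2$ be the Hopf map. For a pointed space $X$, let
$P(X)\subset\pi_3(X)$ be the subgroup generated by the composites
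$\alpha\circ\eta$ with $\alpha\in\pi_2(X)$. Since $H_3(S^2)=0$, it lies in the
kernel of the Hurewicz homomorphism. For $u\in H^2(X;\R)$ put
$u(\alpha)=\langle u,\alpha_*[S^2]\rangle$. The next lemma is a form of
Steenrod's description of the Hopf invariant by cup products \cite{S}; compare
also \cite{W}.

\begin{lemma}\label{hopf}
If $u\in H^2(X;\R)$ and $u^2=0$, then there is a homomorphism $P(X)\to\R$
which sends $\alpha\circ\eta$ to $u(\alpha)^2$ for every $\alpha\in\pi_2(X)$.
\end{lemma}

\begin{proof}
Suppose that $\sum_{i=1}^m n_i(\alpha_i\circ\eta)=0$ with $n_i\in\Z$. We must
show that $\sum n_iu(\alpha_i)^2=0$. Let $\eta_i$ be the Hopf map of the $i$th
sphere in $\bigvee_{i=1}^mS^2_i$, and form $Y$ by attaching a $4$-cell $e$ to
this wedge along $\sum n_i\eta_i$. By assumption the $\alpha_i$ extend to a map
$\varphi\colon Y\to X$. Since $\eta_i$ attaches the top cell of $\CP^2_i$,
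the identity of the wedge extends to a map $\psi\colon Y\to\bigvee\CP^2_i$
with $\psi_*[e]=\sum n_i[\CP^2_i]$.

Let $t_i\in H^2(\bigvee\CP^2_i;\R)$ be the basis dual to the spheres. Then
$\varphi^*u=\psi^*\sum u(\alpha_i)t_i$, as the two sides agree on each sphere.
Squaring and evaluating on $[e]$ gives $0=\sum n_iu(\alpha_i)^2$.
\end{proof}

\subsection{Completions}
Let $N_k$ be the kernel of $\hF\to F/\gamma_k$. The following approximation
argument goes back to \cite{Bo,BS}, and also appears in \cite{FM}.

\begin{lemma}\label{comm}
Every $z\in N_2$ is equal to $[g,a][h,b]$ for some $g,h\in\hF$.
\end{lemma}

\begin{proof}
For $k\geq2$, the commutator map
$\gamma_{k-1}\times F\to\gamma_k/\gamma_{k+1}$ is a homomorphism in each
variable, and its values generate the target. So every element of the central
subgroup $N_k/N_{k+1}=\gamma_k/\gamma_{k+1}$ of $\hF/N_{k+1}$ has the form
$[s,a][t,b]$ with $s,t\in\gamma_{k-1}$.

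Start with $g_2=h_2=1$. If $z\equiv[g_k,a][h_k,b]$ modulo $N_k$, then for
suitable $s,t\in\gamma_{k-1}$ we have
$$
z\equiv[g_k,a][h_k,b]\,[s,a][t,b]\equiv[g_ks,a][h_kt,b]\pmod{N_{k+1}}.
$$
Put $g_{k+1}=g_ks$ and $h_{k+1}=h_kt$. These sequences converge in $\hF$, and
their limits are the required $g$ and $h$.
\end{proof}

\begin{remark}\label{simply}
Since $\hF=N_2F$, the lemma shows that $a$ and $b$ normally generate $\hF$.
Thus $K_\omega$ is simply connected by van Kampen's theorem, and
$\pi_2(K_\omega)\cong H_2(K_\omega)$ by the Hurewicz theorem.
\end{remark}

\subsection{Surfaces and the second homology}
Two commuting elements $x,y$ of a group $G$ define a map from the torus to
$BG$. Let $x\wedge y\in H_2(G)$ be the image of the fundamental class. It
vanishes if $x$ and $y$ lie in one cyclic subgroup, since cyclic groups have
trivial $H_2$.

\begin{lemma}\label{surface}
Let $\rho\colon H\to G$ be a homomorphism. Suppose that
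$[x_1,y_1]\cdots[x_k,y_k]=1$ in $H$, and that $\rho(x_i)$ commutes with
$\rho(y_i)$ for each $i$. Then $\sum\rho(x_i)\wedge\rho(y_i)$ lies in the image
of $\rho_*\colon H_2(H)\to H_2(G)$.
\end{lemma}

\begin{proof}
The relation defines a map to $BH$ from the closed oriented surface $M$ of
genus $k$. On fundamental groups, the composite $M\to BG$ factors through the
map pinching $M$ onto a wedge of $k$ tori. Since $BG$ is aspherical, the
composite itself so factors up to homotopy. It therefore sends $[M]$ to the
stated sum.
\end{proof}

\section{Proof of Theorem \ref{main}}

For an abelian group $A$, put $D(A)=A\rtimes C_2$, where the generator $\tau$
of the group $C_2$ of order two acts by negation. Writing $A$ additively, we
have
\begin{equation}\label{double}
[v,\tau]=[v\tau,\tau]=2v\qquad(v\in A).
\end{equation}
Let $G=D(\R^2)$, the group of translations and half-turns of the plane. We
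first find a class of square zero on $G$, and then carry it over to $\hF$.

\begin{lemma}\label{area}
There is a class $\sigma\in H^2(G;\R)$ such that $\sigma^2=0$ and
$\langle\sigma,v\wedge w\rangle=\det(v,w)$ for all $v,w\in\R^2$.
\end{lemma}

\begin{proof}
The subgroup $A=\R^2$ has index two. By transfer, restriction identifies the
ring $H^*(G;\R)$ with the subring of $H^*(A;\R)$ fixed by $\tau$
\cite[III.10.4]{Br}. The two coordinates are classes
$\xi_1,\xi_2\in\operatorname{Hom}(A,\R)=H^1(A;\R)$, and $\tau$ changes the sign
of each. So $\sigma=\xi_1\xi_2$ is fixed by $\tau$. Its square vanishes by
graded commutativity, and its value on $v\wedge w$ is
$\xi_1(v)\xi_2(w)-\xi_1(w)\xi_2(v)$.
\end{proof}

\begin{lemma}\label{onto}
There is an epimorphism $\rho\colon\hF\to G$ such that $\rho(a)=\tau$ and
$b\in\ker\rho$.
\end{lemma}

\begin{proof}
Let $\Z_2\subset\Q_2$ denote the $2$-adic integers and numbers. The groups
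$D(\Z/2^k)$ are finite $2$-groups, hence nilpotent. Sending $a$ to $\tau$ and
$b$ to the translation by $1$ therefore defines a homomorphism
$$
\hF\longrightarrow\varprojlim D(\Z/2^k)=D(\Z_2),
$$
continuous for the inverse limit topologies. Put $c_0=b$ and
$c_{j+1}=[c_j,a]$. Then $c_j\in\gamma_{j+1}$, and $c_j$ maps to $2^j$ by
\eqref{double}. For any digits $\epsilon_j\in\{0,1\}$, the convergent product
$c_0^{\epsilon_0}c_1^{\epsilon_1}\cdots$ maps to $\sum\epsilon_j2^j$. So the
homomorphism is onto.

The map $\Z_2\to\Q_2/\Q$ kills $1$, and it is onto because
$\Q_2=\Z_2+\Z[1/2]$. As an abstract group $\Q_2/\Q$ is isomorphic to $\R^2$,
both being rational vector spaces of dimension $2^{\aleph_0}$. Let $\rho$ be
the composite $\hF\to D(\Z_2)\to D(\Q_2/\Q)\cong G$.
\end{proof}

\begin{lemma}\label{tori}
For all $v,w\in\R^2$, the class $v\wedge w$ lies in the image of
$\rho_*\colon H_2(\hF)\to H_2(G)$.
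\end{lemma}

\begin{proof}
Lift $v,w$ to $x,y\in\hF$. Lemma \ref{comm}, applied to $[x,y]^{-1}\in N_2$,
gives a relation
$$
[x,y]\,[g,a]\,[h,b]=1.
$$
The homomorphism $\rho$ kills the first and third commutators, and hence the
second. By \eqref{double}, this forces $\rho(g)\in C_2$. By Lemma
\ref{surface}, the image of $\rho_*$ contains
$$
v\wedge w+\rho(g)\wedge\rho(a)+\rho(h)\wedge\rho(b).
$$
The last two terms vanish, since they come from the cyclic groups $C_2$ and
$\langle\rho(h)\rangle$.
\end{proof}

\subsection{Proof of the main theorem}
Let $j\colon B\hF\to K_\omega$ be the inclusion. Since
$H^2(F;\R)=H^3(F;\R)=0$, the exact sequence of the mapping cone shows that
$j^*$ is surjective in degree two and injective in degree four. Choose
$u\in H^2(K_\omega;\R)$ with $j^*u=\rho^*\sigma$. Then $u^2=0$, because
$\sigma^2=0$.

Given $r\in\R$, take $v,w\in\R^2$ with $\det(v,w)=r$. By Lemma \ref{tori} there
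is $z\in H_2(\hF)$ with $\rho_*z=v\wedge w$. By Remark \ref{simply}, $j_*z$ is
represented by some $\alpha\in\pi_2(K_\omega)$, and
$$
u(\alpha)=\langle\sigma,v\wedge w\rangle=r.
$$
The image of the homomorphism $P(K_\omega)\to\R$ of Lemma \ref{hopf} thus
contains every square, so it is all of $\R$. Since $\R$ is divisible, this
homomorphism extends to $\pi_3(K_\omega)$. As $P(K_\omega)$ lies in the kernel
of the Hurewicz homomorphism, Theorem \ref{main} follows. \qed

\section{Higher homotopy groups}

The same spheres serve to prove Theorem \ref{higher}, once the area class is
replaced by maps to the wedges $W_m=S^2_1\vee\dots\vee S^2_m$. For an abelian
group $A$ put
$$
X(A)=BD(A)/BC_2.
$$
This is a functor of $A$. For $v,w\in A$, we keep the notation $v\wedge w$ for
the image of that class in $H_2(X(A))$.

\begin{lemma}\label{fold}
Let $L$ be a free abelian group with basis $\ell_0,\dots,\ell_m$. There is a
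pointed map $q\colon X(L)\to W_m$ with
$q_*(\ell_0\wedge\ell_i)=\pm2[S^2_i]$ for $1\leq i\leq m$.
\end{lemma}

\begin{proof}
Identify $L$ with $\Z^{m+1}$, so that $D(L)$ acts on $\R^{m+1}$ by the maps
$x\mapsto\pm x+\ell$. The vertices of the universal cover of $BD(L)$ are the
elements $g\in D(L)$. Send $g$ to $g(0)\in\R^{m+1}$ and extend affinely over
simplices. This map is equivariant, and $C_2$ fixes $0$, so it descends to a
map
$$
X(L)\longrightarrow T^{m+1}/\{\pm1\},\qquad T=\R/\Z.
$$
On $BL$ it is the standard equivalence $BL\to T^{m+1}$ followed by the
projection. So it takes $\ell_0\wedge\ell_i$ to the image of the fundamental
class of the coordinate torus $T_0\times T_i$.

The orbit space $T^{m+1}/\{\pm1\}$ is obtained from $[0,\frac12]\times T^m$ by
identifications within each end. Hence $(t,x)\mapsto[2t,x]$ defines a map from
it to the reduced suspension $\Sigma T^m$. The resulting map from
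$T_0\times T_i$ to the sphere $\Sigma T_i\subset\Sigma T^m$ has degree $\pm2$.
Indeed, a generic point has two preimages, and these are exchanged by
negation, which preserves the orientation of a $2$-torus. Finally, compose
with the map $\Sigma T^m\to\bigvee_{i=1}^m\Sigma T_i=W_m$ given by the sum of
the suspended coordinate projections. It sends $[\Sigma T_i]$ to $[S^2_i]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{higher}]
Since $\rho(F)=C_2$, the homomorphism $\rho$ induces a map
$K_\omega\to X(\R^2)$. Choose a basis $\{e_0\}\sqcup\{e_i\}_{i\in I}$ of $\R^2$
over $\Q$; here $|I|=2^{\aleph_0}$. By Lemma \ref{tori} and Remark
\ref{simply}, there is a pointed map
$$
f\colon W=\bigvee_{i\in I}S^2_i\longrightarrow K_\omega
$$
such that $[S^2_i]$ has image $e_0\wedge e_i$ in $H_2(X(\R^2))$. We claim that
$f$ is injective on $\pi_n\otimes\Q$ for all $n\geq 2$.

Let $\beta\in\pi_n(W)$ satisfy $f_*\beta=0$. By compactness we may regard
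$\beta$ as an element of $\pi_n(W_m)$ for a finite subwedge $W_m$, whose
indices we call $1,\dots,m$. Projecting $\R^2$ onto the rational span
$\Q^{m+1}$ of $e_0,\dots,e_m$, we obtain a map
$$
f'\colon W_m\longrightarrow K_\omega\longrightarrow X(\R^2)
\longrightarrow X(\Q^{m+1})
$$
with
\begin{equation}\label{finite}
f'_*\beta=0,\qquad f'_*[S^2_i]=e_0\wedge e_i\quad(1\leq i\leq m).
\end{equation}
The target is the increasing union of the subcomplexes $X(L)$, where
$L=\frac1N\Z^{m+1}$ and $N$ runs through the factorials. By compactness again,
for some $N$ the map $f'$ takes values in $X(L)$ and the equations
\eqref{finite} already hold in $\pi_n(X(L))$ and $H_2(X(L))$. Apply Lemma
\ref{fold} to the basis $\ell_i=e_i/N$. Since
$e_0\wedge e_i=N^2(\ell_0\wedge\ell_i)$, the map $qf'\colon W_m\to W_m$ sends
$[S^2_i]$ to $\pm2N^2[S^2_i]$.

By the Whitehead--Serre theorem \cite[Theorem 8.6]{FHT}, a map of simply
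connected spaces which is an isomorphism on rational homology is an
isomorphism on $\pi_*\otimes\Q$. This applies to $qf'$, which kills $\beta$.
So $\beta$ has finite order, and the claim is proved.

By Hilton's theorem \cite{H}, $\pi_n(S^2\vee S^2)$ is a direct sum of groups
$\pi_n(S^{k+1})$, one for each basic product of weight $k\geq1$ in two letters.
Every weight occurs, so $\pi_n(S^2\vee S^2)$ contains an element of infinite
order. Divide $I$ into pairs and choose such an element for each pair. The
retractions of $W$ onto the corresponding subwedges show that these
$2^{\aleph_0}$ elements are linearly independent in $\pi_n(W)\otimes\Q$. By the
claim, they remain so in $\pi_n(K_\omega)\otimes\Q$.
\end{proof}

\end{document}
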